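\documentclass[12pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{note}{Note}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A short proof that finite Heesch numbers\\ in $\mathbb{E}^3$ are unbounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The Heesch number of a shape counts how many layers of congruent copies can be laid around it. Ba\v si\'c recently proved that in three-dimensional Euclidean space it takes arbitrarily large finite values. We give a simpler proof, using a different shape: a polyhedron, homeomorphic to a ball, that resembles the letter H and has two bumps and two nicks. Its Heesch number is finite because the nicks force a square grid of translates, two of which overlap. That it is large follows from the pigeonhole principle. The proof also works in all higher dimensions.

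\emph{Mathematics Subject Classification (2020):} 52C22, 05B45, 52C17

\emph{Keywords:} Heesch number; Heesch's problem; tessellation; corona; pigeonhole principle
\end{abstract}

\section{Introduction}

Take a figure, and try to enclose it in a layer of its congruent copies, then to enclose the result in a second layer, and so forth, never allowing two copies to overlap. The layers are called \emph{coronas}, and the greatest attainable number of them is the \emph{Heesch number} of the figure. For a figure that tiles, the process never has to stop. \emph{Heesch's problem}, which goes back to \cite{heesch68}, asks whether there is a common bound for all the figures for which it does have to stop.

For connected figures in the plane, only small values are known: $2$ was reached by Fontaine \cite{fontaine}, $3$ by Ammann and $5$ by Mann (see \cite{mann04} for both), and $6$ in \cite{basic21}. There is no bound in the hyperbolic plane \cite{tarasov}, for sets of several figures \cite{basic15}, for disconnected figures \cite{bds}, or when the dimension may vary \cite{bs22}. An overview of the methods is given by D\v zuklevski \cite[Section 2]{dz}.

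Ba\v si\'c \cite{basic26} has now solved the problem in $\E^3$: for every $h$, he constructs a polyhedron, homeomorphic to a ball, with a finite Heesch number not less than $h$. He shows that a certain set of four integers does not tile $\Z$, finds by modular arithmetic a packing of a long interval by this set, and lifts both facts to a polycube. Decorations on all faces then confine the copies of the polycube to one lattice, and the Extension Theorem \cite[Theorem 3.8.1]{gs} turns the absence of a tessellation into the finiteness of the Heesch number. As he points out, an indirect route is offered by the undecidability of tiling space with one polycube, due to Demaine and Langerman \cite{dl}; the proof of that result is far longer.

In this article we prove Ba\v si\'c's theorem by a simpler mechanism. Our shape is again an explicit polyhedron homeomorphic to a ball, and again all isometries are allowed. There is, however, no auxiliary tiling problem to solve, no packing to lift, and no need for the Extension Theorem: the obstruction is an overlap of two forced copies, and the arrangement that yields the coronas consists of plain stripes. The price is that the shape is not a decorated polycube, and that its diameter is exponential in $h$, whereas in \cite{basic26} it is linear.

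Here is the idea. We join two parallel columns, which differ by a horizontal integer vector $g$, into a letter H. At the top of the first column we put bumps and nicks that force a unit square grid of translates. The translate by $g$ is among these, and it runs into the second column; hence the Heesch number is finite. On the other hand, if we fill alternate stripes with first columns and with second columns, then the bumps and nicks fail to match only along the borders of the stripes. The columns are designed so that each has $O(n)$ neighbors, while the width of the stripes is exponential in $n$. Almost every copy is therefore many steps away from every mismatch.

Several ingredients have precedents. Bumps and nicks are a classical device (see \cite{mann04}), and forcing a succession of copies that ends in a conflict is an idea found in \cite{fontaine} and \cite{bds}. From \cite{basic26} we take the plan of forming the shape from a few translates of a solid that tessellates, with different levels of that solid running in different directions; a related use of extra dimensions to connect a tile appears in the work of Greenfeld and Kolountzakis \cite{gk}. What we believe to be new is the column with few neighbors, and the counting argument that it makes possible.

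Section \ref{s2} fixes the terminology. The column is built in Section \ref{s3}. In Section \ref{s4} we define the shape and bound its Heesch number from above, and in Section \ref{s5} we find the coronas and deduce the theorem.

\section{Preliminaries}\label{s2}

We use the same notion of Heesch number as \cite{basic26}. A \emph{shape} is a compact set equal to the closure of its interior, and its \emph{copies} are its images under arbitrary isometries. Two shapes \emph{touch} if they have a common boundary point. A shape $T$ can be \emph{surrounded $m$ times} if there are finite families $\mathcal C_0=\{T\},\mathcal C_1,\dots,\mathcal C_m$ of copies of $T$ with the following properties:
\begin{itemize}
\item distinct members of $\mathcal C_0\cup\dots\cup\mathcal C_m$ have no common interior point;
\item for $1\leqslant i\leqslant m$, every member of $\mathcal C_i$ touches a member of $\mathcal C_{i-1}$;
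\item for $1\leqslant i\leqslant m$, the set covered by $\mathcal C_0\cup\dots\cup\mathcal C_{i-1}$ lies in the interior of the set covered by $\mathcal C_0\cup\dots\cup\mathcal C_i$.
\end{itemize}
The supremum of all such $m$ is the \emph{Heesch number} $H(T)$.

A \emph{tessellation} will be a locally finite family of shapes, not necessarily congruent, that cover the space and have disjoint interiors. In a tessellation, a \emph{step} leads from a member to any member that touches it. Observe that \emph{if all the members within $h$ steps of some member are copies of $T$, then $H(T)\geqslant h$.} Indeed, we may assume that the central member is $T$, and take for $\mathcal C_i$ the members that are $i$, and no fewer, steps away from it. The first two properties are clear. The third holds because the members that contain a given point cover a neighborhood of that point and touch one another.

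Finally, we write $e_1=(1,0,0)$ and $e_2=(0,1,0)$, and we denote the first coordinate of a vector $c$ by $x(c)$.

\section{A column with few neighbors}\label{s3}

Define vectors in $\Z^2$ by
\[
u_0=(0,1),\qquad u_1=(1,0),\qquad u_{i+1}=2u_i+u_{i-1}.
\]
By induction, any two consecutive ones form a basis of $\Z^2$. Hence, for each $i\geqslant1$, the integer translates of the parallelogram
\[
P_i=\left\{su_{i-1}+tu_i:|s|,|t|\leqslant\tfrac12\right\}
\]
tessellate the plane. Note that $P_1$ is a unit square.

Fix an integer $n\geqslant2$. We stack prisms of height $1$ over $P_1,P_2,\dots,P_n,\dots,P_2,P_1$, in this order, and obtain the \emph{column}
\[
Q=\bigcup_{k=1-n}^{n-1}P_{n-|k|}\times[k,k+1].
\]
The translates of $Q$ by the vectors of the lattice $\Lambda=\Z^2\times(2n-1)\Z$ tessellate every horizontal layer $\E^2\times[k,k+1]$, $k\in\Z$, and therefore they tessellate $\E^3$.

\begin{lemma}\label{few}
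There is a set $X$ of at most $15n$ integers such that $x(c')-x(c)\in X$ whenever $c,c'\in\Lambda$ and the columns $Q+c$ and $Q+c'$ have a common point.
\end{lemma}

\begin{proof}
The common point belongs to two prisms that lie in the same layer or in adjacent layers. Since the parallelograms are symmetric about the origin, there is an $i$, $1\leqslant i\leqslant n$, such that the horizontal part of $c'-c$ is the sum of a point of $P_i$ and a point of $P_i\cup P_{i+1}$. The points of $P_{i+1}$ have the form
\[
su_i+tu_{i+1}=tu_{i-1}+(s+2t)u_i,\qquad |s|,|t|\leqslant\tfrac12,
\]
so this sum equals $\alpha u_{i-1}+\beta u_i$ with $|\alpha|\leqslant1$ and $|\beta|\leqslant2$. As it belongs to $\Z^2$, both $\alpha$ and $\beta$ are integers. This leaves $3\cdot5$ possibilities for each $i$.
\end{proof}

\section{From two columns to a shape}\label{s4}

Write $u_n=(p,q)$. Both $p$ and $q$ are positive, and the recurrence gives $p\geqslant2^{n-1}$. Put
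\[
g=(p,q,0)\qquad\text{and}\qquad K=Q\cup(Q+g).
\]

The polyhedron $K$ has the form of a letter H (see Figure \ref{fig}). Since $u_n$ is a side vector of $P_n$, the middle prisms of the two columns unite into one parallelepiped, the crossbar. For $i<n$, the width of $P_i$ in the $x$-direction is $x(u_{i-1}+u_i)<x(u_{i+1})\leqslant p$, so the other prisms form four pairwise disjoint legs. Thus $K$ can be built from the crossbar by adding one prism at a time, each meeting what is already built in a convex polygon. Consequently, $K$ is homeomorphic to a ball.

\begin{figure}[htb]
\begin{center}
\begin{tikzpicture}[scale=0.42]
\foreach \s in {0,12}{
  \foreach \z/\w in {1/3.5,2/1.5,3/0.5}{
    \draw[fill=black!8] (\s-\w,\z) rectangle (\s+\w,\z+1);
    \draw[fill=black!8] (\s-\w,-\z) rectangle (\s+\w,1-\z);}}
\draw[fill=black!20] (-8.5,0) rectangle (20.5,1);
\draw[fill=black!60] (-0.5,3) rectangle (0.5,4);
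\node[left] at (-0.5,3.7) {$B$};
\node[below] at (0,-3) {$Q$};
\node[below] at (12,-3) {$Q+g$};
\draw[->] (0,4.6) -- node[above] {$g$} (12,4.6);
\end{tikzpicture}
\end{center}
\caption{The projection of $K$ onto the $xz$-plane for $n=4$, where $g=(12,5,0)$.}\label{fig}
\end{figure}

The top prism of $Q$ is a unit cube; call it $B$. Let $\omega>0$ be small, and in particular smaller than the solid angle of $K$ at each of its points. Take two narrow trihedral angles, both of solid angle $\omega$, that are not congruent and have no nontrivial symmetries. (The cones over two small, noncongruent, scalene spherical triangles of area $\omega$ will do.) From them we cut off two small tetrahedra $\Delta_1$ and $\Delta_2$, in such a way that in each of them the altitude from the apex falls inside the base. We place them disjointly in $B$, with the base of $\Delta_j$ inside the common face of $B$ and $B+e_j$, and the rest of $\Delta_j$ in the interior of $B$.

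Let $T_n$ be the polyhedron obtained from $K$ by carving out the two \emph{nicks} $\Delta_j$ and attaching, on the opposite faces of $B$, the two \emph{bumps} $\Delta_j-e_j$. It is still homeomorphic to a ball.

The solid angle of $T_n$ equals $\omega$ at the apexes of the two bumps, and exceeds $\omega$ at all its other points. Indeed, away from the bumps and nicks this is so by the choice of $\omega$. At any other point of a bump, the angle properly contains a translate of the angle at the apex, or a half-space. At a point of a nick it contains a right dihedral angle, because the dihedral angles at the base of $\Delta_j$ are acute.

\begin{lemma}\label{finite}
We have $H(T_n)<p+q$.
\end{lemma}

\begin{proof}
Suppose that $\mathcal C_1,\dots,\mathcal C_{p+q}$ are coronas around $T_n$, and write $\mathcal D_i=\mathcal C_0\cup\dots\cup\mathcal C_i$. We claim that, for $1\leqslant i\leqslant p+q$ and $j=1,2$,
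\begin{equation}\label{force}
T_n+v\in\mathcal D_{i-1}\quad\text{implies}\quad T_n+v+e_j\in\mathcal D_i.
\end{equation}
Let $a$ be the apex of the nick $\Delta_j+v$. Since $\mathcal D_i$ covers a neighborhood of $a$, some member $T'$ of $\mathcal D_i$ other than $T_n+v$ contains $a$. Near $a$, the copy $T'$ lies within the nick, so its solid angle at $a$ is at most $\omega$. Hence $a$ is the apex of a bump of $T'$, and the trihedral angles of this bump and of the nick coincide. As our two trihedral angles are not congruent, an isometry taking $T_n$ to $T'$ takes the angle at the apex of $\Delta_j-e_j$ to the angle at the apex of $\Delta_j+v$. As this angle has no nontrivial symmetry, the isometry is the translation by $v+e_j$. This proves \eqref{force}.

Starting from $T_n$, apply \eqref{force} $p$ times with $j=1$ and $q$ times with $j=2$. We get $T_n+g\in\mathcal D_{p+q}$. But the distinct copies $T_n$ and $T_n+g$ both contain the middle prism of $Q+g$, a contradiction.
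\end{proof}

\section{Stripes and coronas}\label{s5}

We turn to the lower bound, for which only translates of $T_n$ are needed.

\begin{lemma}\label{large}
If $h$ is a positive integer and $2(15n)^h<p$, then $H(T_n)\geqslant h$.
\end{lemma}

\begin{proof}
Cut $\Lambda$ into stripes of width $p$, and keep every second one:
\[
C=\{c\in\Lambda:\lfloor x(c)/p\rfloor\text{ is even}\}.
\]
Since $x(g)=p$, the sets $C$ and $C+g$ partition $\Lambda$. Hence the shapes $K+c$, $c\in C$, tessellate $\E^3$.

Whenever both $c$ and $c+e_j$ belong to $C$, we take the tetrahedron $\Delta_j+c$ from $K+c$ and give it to $K+c+e_j$. These tetrahedra are pairwise disjoint, and each lies in the interior of the union of the two adjacent cubes concerned. So we obtain another tessellation, in which no new pairs of members touch. Let $S_c$ be the member that comes from $K+c$. If
\begin{equation}\label{good}
x(c)\not\equiv0,-1\pmod p,
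\end{equation}
then all four points $c\pm e_1$, $c\pm e_2$ belong to $C$, and therefore $S_c=T_n+c$.

If $S_c$ touches $S_{c'}$, then one of the columns $Q+c$, $Q+c+g$ meets one of the columns $Q+c'$, $Q+c'+g$. By Lemma \ref{few}, and since $x(g)=p$, one step thus changes $x(c)$, modulo $p$, by an element of $X$. As $0\in X$, any $h$ or fewer steps change it, modulo $p$, by a sum of $h$ elements of $X$.

There are at most $(15n)^h$ such sums $\sigma$, and for each of them only two residues $r$ satisfy $r+\sigma\equiv0$ or $-1\pmod p$. Since $2(15n)^h<p$, some $r$ with $0\leqslant r<p$ satisfies this for no $\sigma$. Then \eqref{good} holds for every member $S_c$ within $h$ steps of $S_{(r,0,0)}$. All these members are copies of $T_n$, and the observation from Section \ref{s2} gives $H(T_n)\geqslant h$.
\end{proof}

Ba\v si\'c's theorem follows at once.

\begin{theorem}\label{main}
Given any positive integer $h$, some shape $T$ in $\E^3$ satisfies $h\leqslant H(T)<\infty$. Moreover, $T$ can be taken to be a polyhedron homeomorphic to a ball.
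\end{theorem}

\begin{proof}
Choose $n$ so large that $2(15n)^h<2^{n-1}$, and let $T=T_n$. Since $p\geqslant2^{n-1}$, Lemmas \ref{large} and \ref{finite} give $h\leqslant H(T)<p+q$.
\end{proof}

\begin{note}
One may take $n=11h$. Indeed, the order of the terms of $\sigma$ is irrelevant, so for this $n$ the number of sums in the proof of Lemma \ref{large} is at most
\[
\binom{15n+h-1}{h}<\frac{(166h)^h}{h!}<(3\cdot166)^h<2^{9h}\leqslant\frac p2.
\]
Then $K$ consists of $44h-2$ parallelepipeds of unit volume; the polycube in \cite{basic26} has $48h+64$ cubes.
\end{note}

\begin{note}
The same proof gives the theorem in $\E^d$ for every $d>3$. Multiply $Q$ and $B$ by $[0,1]^{d-3}$ and $\Lambda$ by $\Z^{d-3}$, and pad all vectors with zeros; the set $X$ does not change. In place of the trihedral angles, take narrow cones over two dissimilar $(d-1)$-simplices, each with pairwise different edge lengths, scaled so that the two solid angles agree.
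\end{note}

\end{document}
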